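# A short proof that regular separability of VASS languages is Ackermann-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keskin and Meyer proved that regular separability of VASS reachability languages is decidable and $\mathbf F_\omega$-complete, and that a separator can be computed within the same bound. We give a short proof of the full theorem. After a standard normalisation, we show that the languages are inseparable as soon as they contain one pair of words that no automaton of a certain Ackermannian size distinguishes. The argument factorises just one of these two words. The upper bound uses no earlier theorem about VASS or about separability.

## 1. Introduction

A *vector addition system with states* (VASS) is a finite automaton whose transitions carry a label in $\Gamma\cup\{\varepsilon\}$ and an integer vector, written in binary, that is added to a tuple of counters. Its *language* consists of the labels of the runs that lead from a given initial configuration to a given final configuration and keep all counters non-negative. Languages $K_1,K_2$ are *separable* if some regular language, called a *separator*, contains $K_1$ and is disjoint from $K_2$.

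**Theorem 1** (Keskin and Meyer [KM24]). *Separability of two given VASS languages is decidable and $\mathbf F_\omega$-complete. If a separator exists, one can be computed within the same time and space bound.*

### Previous work

Before [KM24], decidability was known for several restricted cases: one-dimensional VASS [CL17], integer VASS [CCLP17], coverability languages [CLM+18], and an arbitrary VASS against any of these [CZ20]. To my knowledge, [KM24] contains the only proof of the general result, and it is the reference for that result in recent work [OZ26].

That proof first replaces one language by a Dyck language. It introduces doubly-marked graph transition sequences, which have four notions of acceptance. It then adapts each case of the Kosaraju–Lambert–Mayr (KLM) decomposition so that it preserves a new invariant, faithfulness. Finally, it transfers separability to and from integer VASS, using Lambert's iteration lemma and the algorithm of [CCLP17].

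### What is new

The contribution is the proof. We directly bound the size of the automata that matter (Theorem 2), and the algorithm is then exhaustive search. The bound rests on two observations.

1. The decomposition can be replaced by a lemma about a single word (Lemma 3). This lemma has one splitting rule and mentions neither acceptance nor non-negativity.
2. A word that is indistinguishable from the factorised word has a matching factorisation. Whatever a small automaton can observe about a factor then passes freely between the two words.

We never extract a separator from a decomposition, so we need no invariant such as faithfulness. We also need no Dyck language, no marked graphs, and no separability algorithm for integer VASS.

### Borrowed ideas

The following ideas come from earlier work. What we need of them is proved below.

- Flow equations and pumping up and down are from the KLM algorithm [May81, Kos82, Lam92].
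- Dimension as a progress measure, and the perturbation argument in Step 1, are from Leroux and Schmitz [LS19].
- Lemma 4 is Rackoff's argument [Rac78], in the form used in [LS19, KM24].
- Using the same pumps on both sides, and hiding the remaining difference in factorial exponents, are ideas of [KM24].
- Passing from modular to integer solutions is familiar from the separability of semilinear sets [CG06, CKZ25].
- Lemmas 5 and 6 are variants of reductions from [HP79] and [CCLP17].

## 2. Preliminaries and the main bound

**Fast-growing functions.** Let $F_0(n)=n+1$, let $F_{e+1}(n)=F_e^{\,n+1}(n)$ be the $(n+1)$-fold iterate, and let $F_\omega(n)=F_{n+1}(n)$. The value $F_e(n)$ exceeds $n$ and is monotone in $e$ and $n$. The function $F_3$ eventually exceeds every elementary function. The class $\mathbf F_\omega$ consists of the problems solvable in time $F_\omega(p(n))$ for some primitive recursive $p$ [Sch16].

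**Indistinguishable words.** For $u,v\in\Sigma^*$, write $u\equiv_t v$ if no deterministic finite automaton (DFA) with at most $t$ states accepts exactly one of them. Equivalently, $u$ and $v$ act identically on the states of every such DFA, so $\equiv_t$ is a congruence. Its classes correspond to the reachable states of the product of all these DFAs, which has size elementary in $t+|\Sigma|$. By the pigeonhole principle, every word $\alpha$ satisfies

$$\alpha^p\equiv_t\alpha^q\qquad\text{whenever } p,q\ge t\text{ and }p\equiv q \pmod{t!}. \tag{1}$$

**Three textbook facts.** A *flow* in a finite directed multigraph assigns a rational number, of either sign, to each edge, so that inflow equals outflow at every vertex. The edge counts of a closed walk $\gamma$ form a flow $\Psi(\gamma)$.

- **(T1)** In a strongly connected graph, every integer flow that is positive on all edges equals $\Psi(\gamma)$ for a closed walk $\gamma$ at any prescribed vertex. This is Euler's theorem.
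- **(T2)** A non-empty rational polyhedron $\{\xi: A\xi\ge b\}$ equals $\operatorname{conv}(X)+\operatorname{cone}(Y)$, where $\operatorname{cone}(Y)=\{\xi:A\xi\ge0\}$. Here $X$ is a finite set of rational vectors and $Y$ is a finite set of integer vectors, each of bit size polynomial in that of $(A,b)$ [Sch86, §8.2 and Theorem 10.2].
- **(T3)** A system $A\xi=b$ with integer coefficients either has an integer solution of polynomial bit size, or has no solution modulo some positive integer of polynomial bit size. This is clear for diagonal $A$. The general case follows because the Smith normal form and its unimodular transformations are computable in polynomial time [KB79].

**Systems.** A *system* consists of

- a finite alphabet $\Sigma$;
- counters $1,\dots,d$, partitioned into two *sides* $D_1$ and $D_2$;
- a morphism $\delta:\Sigma^*\to\mathbb Z^d$, called the *effect*;
- vectors $x,y\in\mathbb N^d$.

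For $s\in\{1,2\}$, let $L_s$ be the set of words $w$ such that, for every $j\in D_s$,

$$x_j+\delta_j(p)\ge0\ \text{ for all prefixes $p$ of $w$},\qquad\text{and}\qquad x_j+\delta_j(w)=y_j .$$

The *size* of the system is the maximum of $d$, $|\Sigma|$, and the absolute values of the entries of $x$, $y$ and $\delta(a)$ for $a\in\Sigma$.

**Theorem 2.** *There is a constant $n_*\ge 1$ with the following property. Consider a system with $d$ counters and size at most $n_0$, where $n_0\ge n_*$, and put $N=F_{d+4}(n_0)$. Suppose that $w_1\equiv_N w_2$ for some $w_1\in L_1$ and $w_2\in L_2$. Then:*

*(a) For every $t\ge1$ there are $W_1\in L_1$ and $W_2\in L_2$ with $W_1\equiv_t W_2$. Hence $L_1$ and $L_2$ are not separable.*

*(b) $L_1$ contains a word of length at most $N$.*

Part (b) is a by-product that saves us from citing a reachability algorithm. Bounds of this kind are due to [LS19], and sharper ones are known [FYZ24].

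## 3. Two lemmas

### Factorising a word

Let $V$ be a subspace of $\mathbb Q^d$. A word $c$ is a *$V$-loop* if $\delta(c)\in V$. The *$V$-width* of a word $c$ is the number of cosets $\delta(p)+V$, where $p$ ranges over the prefixes of $c$.

An *$n$-factorisation* of a word $w$ is an expression

$$w=c_0\,a_1\,c_1\cdots a_k\,c_k\qquad(k<n,\ a_i\in\Sigma),$$

together with subspaces $V_0,\dots,V_k$ such that each $c_i$ is a $V_i$-loop of $V_i$-width at most $n$. We call $c_i$ a *block* of *dimension* $\dim V_i$. Blocks may be empty.

**Lemma 3.** *Let $n_0\ge1$. Every word has an $n$-factorisation, for some $n$ with $n_0\le n\le F_{d+3}(n_0)$, in which every block $c_i$ has $U$-width greater than $F_3(n)-n$ for every proper subspace $U\subsetneq V_i$.*

*Proof.* Start with the $n_0$-factorisation that has a single block and $V_0=\mathbb Q^d$.

Suppose the current $n$-factorisation has a block $c_i$ of $U$-width $\ell\le F_3(n)-n$ for some $U\subsetneq V_i$. *Split* this block: take its longest prefix that is a $U$-loop, then the next letter if there is one, and repeat on the rest. Each of these $U$-loops starts in a coset of $U$ that $c_i$ never visits after that loop. So there are at most $\ell$ of them. Being factors of $c_i$, they have $U$-width at most $\ell$. Assigning the subspace $U$ to each gives an $F_3(n)$-factorisation, and we continue with the parameter $F_3(n)$.

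It remains to bound the parameter. Call a finite sequence of splits *$e$-bounded* if every split, except possibly the last, is applied to a block of dimension at most $e$. We claim that an $e$-bounded sequence starting with parameter $n$ ends with parameter at most $F_{e+3}(n)$.

For $e=0$ there is at most one split, because blocks of dimension $0$ cannot be split. In an $(e+1)$-bounded sequence, the splits before the last create no block of dimension $e+1$. So at most $n$ of them are applied to a block of that dimension. Cutting the sequence after each of these leaves at most $n+1$ sequences, all $e$-bounded. By induction, the final parameter is at most $F_{e+3}^{\,n+1}(n)=F_{e+4}(n)$.

Every sequence is $d$-bounded, and every split increases the parameter. So the process stops, with parameter at most $F_{d+3}(n_0)$. ∎

### Making counters large simultaneously

**Lemma 4.** *Consider a strongly connected graph with at most $n$ vertices, whose edges change each of at most $n$ counters by at most $n$. Let $C\ge1$ be an integer and $H=(C+n^2)^{(n+1)^n}$. Fix a vertex $q$ and initial counter values in $\mathbb N$.*

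*Suppose that, along some walk from $q$, each counter reaches a value $\ge H$ without having been negative before. Then some closed walk at $q$ of length at most $H$ keeps all counters non-negative and ends with all of them $\ge C$.*

*Proof.* Put $\ell_0=n$, $H_r=C+n\ell_r$ and $\ell_{r+1}=\ell_r+nH_r^{r+1}$. For $r<n$ we have $H_{r+1}=H_r+n^2H_r^{r+1}\le H_r^{n+1}$. Thus $\ell_r\le H_r\le H$ for all $r\le n$.

We prove the following by induction on the number $r$ of counters. If the hypothesis holds with threshold $H_r$ for a walk from any vertex $p$, then some walk from $p$ to $q$ of length at most $\ell_r$ keeps the counters non-negative and ends with all of them $\ge C$.

For $r=0$, take a shortest walk to $q$. For $r+1$ counters, follow the given walk until, for the first time, some counter $j$ is $\ge H_r$. No counter has been negative so far, and at all earlier moments all counters were in $[0,H_r)$. Cutting out the parts between repeated configurations shortens this prefix to length at most $nH_r^{r+1}$, without changing its last configuration.

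The rest of the given walk satisfies the hypothesis for the other $r$ counters with threshold $H_r$. Append the walk that induction provides for them. Along it, counter $j$ stays at least $H_r-n\ell_r=C$. ∎

## 4. Proof of Theorem 2

Apply Lemma 3 to $w_1$. This gives $n$ and a factorisation $w_1=c_0a_1\cdots a_kc_k$ with subspaces $V_i$.

Call a quantity *small* if it is bounded by an elementary function of $n$ that does not depend on the system, the words or $n_*$. The proof uses finitely many such functions. Choose $n_*$ so that all of them are at most $F_3(n)-n$ whenever $n\ge n_*$. Small numbers are then at most $F_3(F_{d+3}(n_0))\le N$, and Lemma 3 gives:

> **(★)** If $U\subseteq V_i$ is a subspace and the $U$-width of $c_i$ is small, then $U=V_i$.

Step 0 places both words in one chain of graphs. Steps 1–3 find positive flows, a common integer flow and common pumps in these graphs. Step 4 assembles them into $W_1$ and $W_2$.

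### Step 0. A common shape for the two words

**Matching blocks.** Let $M$ be a small bound on the sizes of the DFAs that we apply to individual blocks in Steps 0–3. Those sizes will be bounded in terms of $n$ alone, independently of $M$.

Write $[c]$ for the $\equiv_M$-class of $c$. The language $[c_0]a_1[c_1]\cdots a_k[c_k]$ has a small DFA and contains $w_1$. Since $w_1\equiv_Nw_2$, it also contains $w_2$. So we can write

$$w_s=c_{0,s}\,a_1\,c_{1,s}\cdots a_k\,c_{k,s}\quad(s=1,2),\qquad\text{with}\quad c_i=c_{i,1}\equiv_M c_{i,2}.$$

**Graphs.** The graph $G_i$ has as vertices the cosets $\delta(p)+V_i$, for prefixes $p$ of $c_i$. Its edges are the triples $(\delta(p)+V_i,\ a,\ \delta(pa)+V_i)$, for prefixes $pa$ of $c_i$ with $a\in\Sigma$. Such an edge has label $a$ and effect $\delta(a)$. The *root* is the coset $V_i$.

The graph has at most $n$ vertices and $n^2$ edges, and every closed walk has its effect in $V_i$. A walk from the root is determined by its label, and we identify the two.

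The word $c_{i,1}$ is a closed walk at the root that uses every edge. In particular, $G_i$ is strongly connected. A small DFA can check this property of a word, so $c_{i,2}$ has it too.

**Checkpoints.** From now on, flows are taken in the disjoint union of the $G_i$. For a flow $\varphi$, let $\Delta_i(\varphi)=\sum_{e\in G_i}\varphi(e)\delta(e)$ be its effect in $G_i$.

A *path* is a word $\gamma_0a_1\gamma_1\cdots a_k\gamma_k$ in which each block $\gamma_i$ is a closed walk at the root of $G_i$. Its flow is $\sum_i\Psi(\gamma_i)$. Each $w_s$ is a path, and we call its flow $\varphi_s$. Starting from $x$, a path with flow $\varphi$ enters and leaves block $i$ with the counter values

$$\mathrm{in}_i(\varphi)=x+\delta(a_1\cdots a_i)+\sum_{l<i}\Delta_l(\varphi),\qquad \mathrm{out}_i(\varphi)=\mathrm{in}_i(\varphi)+\Delta_i(\varphi).$$

The *checkpoints of side $s$* are the coordinates $\mathrm{in}_{i,j}$ and $\mathrm{out}_{i,j}$ with $j\in D_s$. They are affine functions of the flow. We write $\bar f=f-f(0)$ for the linear part of an affine function $f$.

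**Low and high checkpoints.** Let $P_s$ be the polyhedron of flows $\varphi$ satisfying

$$\varphi\ge0,\qquad f(\varphi)\ge0\ \text{ for all checkpoints $f$ of side $s$},\qquad \mathrm{out}_{k,j}(\varphi)=y_j\ \text{ for all } j\in D_s .$$

It contains $\varphi_s$ and has a small description. Let $C_s$ be the cone of flows satisfying the homogeneous versions of these constraints: $\varphi\ge0$, $\bar f(\varphi)\ge0$ and $\overline{\mathrm{out}}_{k,j}(\varphi)=0$.

Write $P_s=\operatorname{conv}(X)+\operatorname{cone}(Y)$ as in (T2), so that $C_s=\operatorname{cone}(Y)$. Let $h_s$ be the sum of the vectors in $Y$. It is a small integer flow in $C_s$. A linear function that is non-negative on $C_s$ and vanishes at $h_s$ vanishes on all of $Y$. Since the vectors in $X$ are small, there is a small integer $B$ such that, for both sides $s$:

> **(†)** Let $f$ be a checkpoint of side $s$ or an edge count $\varphi\mapsto\varphi(e)$. If $\bar f(h_s)=0$, then $\bar f=0$ on $C_s$ and $f\le B$ on $P_s$.

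A checkpoint $f$ of side $s$ is *low* if $\bar f(h_s)=0$. Otherwise it is *high*, and $\bar f(h_s)\ge1$. The *target* of a low checkpoint $f$ of side $s$ is its value $f(\varphi_s)\in[0,B]$ on $w_s$. In particular, each $\mathrm{out}_{k,j}$ is low with target $y_j$.

### Step 1. Both $h_1$ and $h_2$ are positive on every edge

Fix $s$ and $i$, and let $Z$ be the set of edges of $G_i$ on which $h_s$ vanishes. By (†), the walk $c_{i,s}$ uses each edge of $Z$ at most $B$ times. A small DFA can check this, so it also holds for $c_i$.

Let $U\subseteq V_i$ be spanned by the effects of the closed walks of $G_i$, at any vertex, that avoid $Z$. From a prefix $p$ of $c_i$, delete non-empty closed subwalks that avoid $Z$ for as long as possible. This preserves the coset $\delta(p)+U$ and leaves a walk of length less than $n(n^2B+1)$. The number of such walks is small, so the $U$-width of $c_i$ is small. By (★), $U=V_i$.

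Hence $\delta(c_i)=\sum_l\lambda_l\,\delta(\gamma_l)$ for some rationals $\lambda_l$ and closed walks $\gamma_l$ that avoid $Z$. The flow

$$\chi=\Psi(c_i)-\sum_l\lambda_l\Psi(\gamma_l)$$

is supported on $G_i$, has effect zero, and is positive on $Z$. For sufficiently small $\epsilon>0$, the flow $h_s+\epsilon\chi$ is non-negative and gives every checkpoint the same value as $h_s$. So it lies in $C_s$, and it is positive on $Z$. But by (†), every flow in $C_s$ vanishes on $Z$. Therefore $Z=\emptyset$.

### Step 2. One integer flow meets the targets of both sides

*There is a small integer flow $z$, possibly with negative entries, at which every low checkpoint of either side equals its target.*

These requirements form a small system of linear equations. By (T3), it suffices to solve the system modulo each positive integer $\mu$ up to a small bound.

The flow $\varphi_1$ is such a solution. It meets the targets of side 1 exactly. A DFA with $\mu$ states computes $\delta_j$ modulo $\mu$, so $\delta(c_{i,1})\equiv\delta(c_{i,2})\pmod\mu$ for all $i$. Thus $f(\varphi_1)\equiv f(\varphi_2)\pmod \mu$ for every checkpoint $f$, and $\varphi_1$ meets the targets of side 2 modulo $\mu$.

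### Step 3. Pumps that work for both sides

Call counter $j$ *rigid in block $i$* if all vectors of $V_i$ have $j$-th coordinate $0$.

*There are closed walks $u_i,v_i$ at the root of $G_i$, of small length, such that the following holds for every counter $j$ that is not rigid in block $i$.*

- *If $\mathrm{in}_{i,j}$ is low with target $b$, then $\delta_j(u_i)\ge1$, and $b+\delta_j(p)\ge0$ for all prefixes $p$ of $u_i$.*
- *If $\mathrm{out}_{i,j}$ is low with target $b$, then $\delta_j(v_i)\le-1$, and $b-\delta_j(p)\ge0$ for all suffixes $p$ of $v_i$.*

Let $H$ be the small number given by Lemma 4 for $C=B+1$. Consider a non-rigid counter $j\in D_s$ such that $\mathrm{in}_{i,j}$ is low, and start it at its target, which lies in $[0,H)$.

Along $c_i$ this counter must leave the interval $[0,H)$. To see this, let $U=\{\xi\in V_i:\xi_j=0\}$, a proper subspace of $V_i$. The coset $\delta(p)+U$ is determined by $\delta(p)+V_i$ and $\delta_j(p)$. If the counter stayed in $[0,H)$, the $U$-width of $c_i$ would be at most $nH$, contradicting (★).

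A DFA with $H+2$ states determines whether the counter leaves $[0,H)$, and in which direction it first does so. The outcome is therefore the same on $c_{i,1}$ and $c_{i,2}$. On $c_{i,s}$ the counter is never negative, because $w_s\in L_s$. So on both words it first leaves the interval upwards.

Thus the single walk $c_i$ satisfies the hypothesis of Lemma 4 for all these counters, from both sides. The lemma gives $u_i$. Each of these counters increases along $u_i$, since it starts at most at $B$ and ends at least at $B+1$.

To obtain $v_i$, apply the same argument with the edges reversed, their effects negated, and the blocks read backwards. The width argument is unchanged, because $\delta_j$ takes equally many values on prefixes and on suffixes. The DFAs remain small, because reversing a DFA costs one exponential.

### Step 4. Constructing $W_1$ and $W_2$

**Construction.** Choose an integer $K\ge1$ so large that, for $s=1,2$, the flow

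$$g_s=Kh_s-\sum_i\bigl(\Psi(u_i)+\Psi(v_i)\bigr)$$

is positive on all edges, and

$$K\,\overline{\mathrm{in}}_{i,j}(h_s)+\delta_j(u_i)\ge1,\qquad K\,\overline{\mathrm{out}}_{i,j}(h_s)-\delta_j(v_i)\ge1 \tag{2}$$

whenever $j\in D_s$ is not rigid in block $i$. Positivity can be achieved by Step 1. The inequalities (2) hold at low checkpoints by Step 3, and at high checkpoints once $K$ is large.

Next choose an integer $\kappa\ge2$ so large that the three flows

$$\kappa g_1-g_2,\qquad \kappa g_2-g_1,\qquad z+\kappa g_1-g_2$$

are positive on all edges. By (T1), their restrictions to $G_i$ are the flows of closed walks $\alpha_i$, $\beta_i$ and $\alpha_i'$ at the root, respectively.

Given $t$, put $\tau=(t+1)!$ and $r=\tau(\kappa^2-1)$, and define

$$\gamma_{i,1}=\alpha_i^{\kappa\tau}\beta_i^{\tau},\qquad \gamma_{i,2}=\alpha_i^{\tau}\beta_i^{\kappa\tau}.$$

Let $\gamma'_{i,s}$ be $\gamma_{i,s}$ with the first copy of $\alpha_i$ replaced by $\alpha_i'$. Adding up the flows gives

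$$\sum_i\Psi(\gamma_{i,s})=rg_s,\qquad \sum_i\Psi(\gamma'_{i,s})=z+rg_s .$$

For $m\ge1$, let $W_s$ be the path whose $i$-th block is

$$u_i^{\,rm}\ \ \gamma'_{i,s}\,\gamma_{i,s}^{\,m-1}\ \ v_i^{\,rm}.$$

By (1), $\gamma_{i,1}\equiv_t\gamma_{i,2}$ and $\gamma'_{i,1}\equiv_t\gamma'_{i,2}$. Hence $W_1\equiv_tW_2$. It remains to show that $W_s\in L_s$ when $m$ is large.

**Values at checkpoints.** Say that a value *grows* if it is at least $m-O(1)$, where the constant is independent of $m$. The flow of $W_s$ is $z+rmKh_s$. So a checkpoint $f$ of side $s$ has the value

$$f(z)+rmK\bar f(h_s)$$

on $W_s$. If $f$ is high, this value grows. If $f$ is low, it equals the target, by Step 2. In particular, every counter $j\in D_s$ ends at $y_j$.

**Non-negativity.** Fix $j\in D_s$ and a block $i$.

Suppose first that $j$ is rigid in block $i$. Then the effect on $j$ of a walk from the root depends only on the vertex where the walk ends.

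- If $\mathrm{in}_{i,j}$ is high, all values of the counter in the block therefore grow.
- If $\mathrm{in}_{i,j}$ is low, then $W_s$ enters the block with the same value as $w_s$. Since $c_{i,s}$ visits every vertex, each value taken in the block is also taken along $w_s$. It is therefore non-negative.

Now suppose that $j$ is not rigid in block $i$. Its values just after $u_i^{rm}$ and just before $v_i^{rm}$ are

$$\mathrm{in}_{i,j}(z)+rm\bigl(K\,\overline{\mathrm{in}}_{i,j}(h_s)+\delta_j(u_i)\bigr)\quad\text{and}\quad \mathrm{out}_{i,j}(z)+rm\bigl(K\,\overline{\mathrm{out}}_{i,j}(h_s)-\delta_j(v_i)\bigr).$$

Both grow, by (2). Along a power of a fixed word, a counter changes by the same amount in each repetition. So it never falls more than $O(1)$ below the smaller of its two end values. We apply this to the three parts of the block.

- All values along the middle part $\gamma'_{i,s}\gamma_{i,s}^{m-1}$ grow.
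- If $\mathrm{in}_{i,j}$ is high, all values along $u_i^{rm}$ grow. If it is low, the counter starts at its target. From there $u_i$ keeps it non-negative and increases it, by Step 3, so it stays non-negative along $u_i^{rm}$.
- The part $v_i^{rm}$ is symmetric, reading backwards from $\mathrm{out}_{i,j}$.

Hence $W_1\in L_1$ and $W_2\in L_2$ for all large $m$. This proves (a).

For (b), take $t=1$. The flows $h_s$ and $z$ and the lengths of $u_i$ and $v_i$ are small, so $K$ and $\kappa$ can be chosen small. Then $r$, the lengths of $\gamma_{i,s}$ and $\gamma'_{i,s}$, and all the $O(1)$ constants above are small. So a small $m$ suffices. The length of $W_1$ is then small, hence at most $N$. ∎

## 5. Proof of Theorem 1

In [KM24], the initial and final configurations may have entries $\omega$, meaning "any value". Replace these entries by $0$, and add fresh initial and final states with $\varepsilon$-loops that respectively increment and decrement the counters concerned. This preserves the language.

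### From two VASS to a system

**Lemma 5.** *From a VASS one can compute in polynomial time a VASS with the same language, a single state, and four more counters.*

*Proof.* Split each transition in two with a new middle state. The second half has label $\varepsilon$ and effect zero. Number all states within $\{0,\dots,k\}$, where $k\ge1$. Encode an old state $i$ as $(i,k-i,0,0)$ and a new state $i$ as $(0,0,i,k-i)$.

Keep the code of the current state in the four new counters, extending the initial and final vectors accordingly. A transition from $p$ to $q$ adds $\operatorname{code}(q)-\operatorname{code}(p)$ to them. These two codes have disjoint supports. So, from $\operatorname{code}(p')$, the new counters stay non-negative exactly when $\operatorname{code}(p')\ge\operatorname{code}(p)$. Codes are distinct and have equal sums, so this means $p'=p$. ∎

Apply Lemma 5 to both input VASS. Their languages then have the form $K_s=\lambda_s(R_s)$. Here $T_s$ is the set of transitions, $R_s\subseteq T_s^*$ is the set of accepting transition sequences, and $\lambda_s:T_s^*\to\Gamma^*$ is the labelling morphism. Let

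$$\Sigma=\{(\theta_1,\theta_2)\in(T_1\cup\{\varepsilon\})\times(T_2\cup\{\varepsilon\}) : \lambda_1(\theta_1)=\lambda_2(\theta_2)\},$$

with projections $\pi_s:\Sigma^*\to T_s^*$. Any two words $\rho_1\in T_1^*$ and $\rho_2\in T_2^*$ with the same label are the projections of a common word of $\Sigma^*$.

Define a system over $\Sigma$ as follows. Side $s$ consists of the counters of the $s$-th VASS, with their initial and final values. The letter $(\theta_1,\theta_2)$ acts on side $s$ as $\theta_s$ does. Then $L_s=\pi_s^{-1}(R_s)$.

**Lemma 6.** *$K_1,K_2$ are separable if and only if $L_1,L_2$ are. A separator for $L_1,L_2$ can be converted into one for $K_1,K_2$ in elementary time.*

*Proof.* If $S$ separates $K_1$ from $K_2$, then its preimage under $\lambda_1\pi_1=\lambda_2\pi_2$ separates $L_1$ from $L_2$.

Conversely, let $S$ separate $L_1$ from $L_2$, and put

$$S'=\Gamma^*\setminus\lambda_2\bigl(T_2^*\setminus\pi_2(S)\bigr).$$

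This regular language is computable in elementary time. It consists of the words $w$ such that every $\rho_2\in T_2^*$ with label $w$ lies in $\pi_2(S)$.

Let $w=\lambda_1(\rho_1)$ with $\rho_1\in R_1$. For any $\rho_2$ with label $w$, some word of $\Sigma^*$ has projections $\rho_1$ and $\rho_2$. That word lies in $L_1\subseteq S$. So $w\in S'$.

Let $w=\lambda_2(\rho_2)$ with $\rho_2\in R_2$. Then $\pi_2^{-1}(\rho_2)\subseteq L_2$ is disjoint from $S$. So $\rho_2\notin\pi_2(S)$, and $w\notin S'$. ∎

### The algorithm

Compute the system, the number $N$ of Theorem 2, and the product DFA whose states are the classes of $\equiv_N$. For each class, test whether it meets $L_1$ and whether it meets $L_2$.

- If some class meets both, the inputs are inseparable, by Theorem 2(a) and Lemma 6.
- Otherwise, the union of the classes that meet $L_1$ separates $L_1$ from $L_2$. Lemma 6 turns it into a separator for the inputs.

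To carry out a test, note that the intersection of a class with $L_s$ is the language of a VASS with at most $d$ counters. Apply Lemma 5 to this VASS. The accepting transition sequences of the result form the language $L_1'$ of a new system whose second side is empty. This system has at most $d+4$ counters, and its size is bounded by some $n_1\ge n_*$ that is elementary in $N$.

The language $L_2'$ of the new system contains every word. So Theorem 2(b), applied with $w_1=w_2$, shows that $L_1'$ is either empty or contains a word of length at most $F_{d+8}(n_1)$. Try all words up to this length.

### Complexity

Let $\ell$ be the length of the input. Then $d\le\ell+8$, and $n_0$ can be taken exponential in $\ell$. The number $n_1$ is elementary in $F_{d+4}(n_0)$. The running time, including the evaluation of these bounds and the construction of the separator, is elementary in $F_{d+8}(n_1)$.

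Every elementary function is bounded by a fixed iterate of $F_3$. So, for an absolute constant $c$, the time and hence the space are at most

$$F_{d+8}^{\,c}(\ell)\ \le\ F_{d+9}(\ell+c)\ \le\ F_\omega(\ell+c+16).$$

The middle term also shows that the algorithm is primitive recursive when the dimensions of the inputs are fixed.

### Hardness

VASS reachability, which is non-emptiness of a VASS language, is $\mathbf F_\omega$-hard [CO21, Ler21]. A language is separable from $\Gamma^*$ exactly when it is empty, and $\mathbf F_\omega$ is closed under complement. So separability is $\mathbf F_\omega$-hard. This completes the proof of Theorem 1. ∎
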